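\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\field}{\mathsf k}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\pp}{\mathbf p}
\newcommand{\Fol}[2]{\textsf{Fol}^{#1}_{d}(\mathbb P^n_{#2})}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\title[Murphy's law for foliations of bounded degree]{Murphy's law for foliations of bounded degree in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $r\ge 2$ and $d\ge 4$. We prove that every affine scheme of finite type over $\mathbb Z[1/2]$ is, up to free parameters, an open subscheme of the space of foliations of dimension $r$ and degree $d$ on some projective space. Thus, already in degree four, these spaces have arbitrary singularities, have irreducible components of arbitrary stable birational type, and depend on an odd characteristic in every way that a scheme of finite type can.
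\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
The classification of foliations on complex projective spaces has advanced one degree at a time. Degree one was settled by Jouanolou \cite{Jou} in codimension one and, building on work of Medeiros, by Loray, Pereira and Touzet \cite{LPT} in every codimension. In degree two, Cerveau and Lins Neto \cite{CLN} found the six irreducible components in codimension one. Corr\^ea and Muniz \cite{CM} have now treated every codimension, and they list all the components for foliations of dimension two. For degree three and codimension one, see \cite{CLP}. Generically non-reduced components appear in both \cite{CM} and \cite{CLP}.

Spaces of foliations are defined over $\mathbb Z$, and Mendson and Pereira \cite{MP} asked how their geometry depends on the characteristic. They showed that, in codimension one and degree at most one, only the primes $2$ and $3$ are special. They also showed that the six components of Cerveau and Lins Neto persist in every characteristic $p\ge5$.

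\subsection{Purpose and discussion of the main results}
We show that, in arbitrary codimension, no comparable description exists from degree four on. Away from the prime $2$, the answer to the question of Mendson and Pereira is that everything occurs.

Set $\Lambda=\mathbb Z[1/2]$. We call a morphism of finite type $X\to S$ \emph{elementary} if its fibers are non-empty and irreducible, and $X$ is covered by open subschemes which are isomorphic over $S$ to open subschemes of affine spaces $\A^N_S$.

\begin{THM}\label{THM:A}
Let $r\ge2$ and $d\ge4$, and let $S$ be an affine scheme of finite type over $\Lambda$. For some $n$ there exist an open subscheme $\mathcal U\subset\Fol{n-r}{\Lambda}$ and an elementary morphism $\mathcal U\to S$. Every foliation in $\mathcal U$ has tangent sheaf
\[
\mathcal O(1)^{\oplus r-2}\oplus\mathcal O(-1)\oplus\mathcal O(3-d).
\]
\end{THM}

Here $\Fol{q}{\Lambda}$ is the scheme of foliations of codimension $q$ and degree $d$, see Section \ref{SS:Fol}. The bound $r\ge2$ is optimal, since foliations by curves of a given degree form an open subset of a projective space. Taking $d=4$ and $r\ge4$, one sees that the theorem applies to foliations with trivial canonical sheaf and to Fano foliations.

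\begin{COR}\label{COR:B}
Fix $r\ge 2$ and $d\ge4$, and consider the schemes $\Fol{n-r}{\Lambda}$ as $n$ varies.
\begin{enumerate}
\item Every singularity type of finite type over $\Lambda$, in the sense of Vakil \cite{Vakil}, appears on one of them.
\item For every odd prime $p$ and every $e\ge1$, some irreducible component over $\overline{\mathbb F}_p$ has a general member which lifts to the Witt ring $W_e(\overline{\mathbb F}_p)$, but to no local ring in which $p^e\ne0$.
\item Every variety over $\overline{\mathbb Q}$, or over $\overline{\mathbb F}_p$ with $p$ odd, is stably birational to an irreducible component over the same field.
\item The group $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts faithfully on the set of irreducible components over $\overline{\mathbb Q}$.
\end{enumerate}
\end{COR}

The proof encodes $S$ in a configuration of points and hyperplanes, and the configuration in two commuting vector fields invariant under a torus. The first step is a variant of von Staudt's constructions and of Mn\"ev's theorem \cite{Mnev,Laf,LV}. We prove the form that we need. The idea of realizing singularities on the fixed locus of a torus has been used for Hilbert schemes of points by Erman \cite{Erman} and Jelisiejew \cite{Jel}. The persistence of split tangent sheaves goes back to Cukierman and Pereira \cite{CP}, see also \cite{PdS,Vel}.

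The main new point is that the torus survives every deformation of our foliations, in every characteristic other than two. Each of the two vector fields is regular on an affine open set, where it trivializes the deformations of non-zero weight, as in the theory of Poincar\'e--Dulac normal forms. The two trivializations agree because the vector fields commute, and the two open sets cover $\PP^n$ up to codimension two.

The codimension of our foliations grows with $S$, so the theorem says nothing about codimension one. We do not treat degree three or characteristic two.

\section{Basic definitions}

All schemes are $\Lambda$-schemes, and $\field$ is an algebraically closed field of characteristic different from two. We write $R$ for the radial vector field on $\A^{n+1}$ and $\partial_x$ for $\partial/\partial x$.

\subsection{The scheme of foliations}\label{SS:Fol}
Consider the $q$-forms $\omega$ on $\A^{n+1}$ with homogeneous coefficients of degree $d+1$ and with $i_R\omega=0$. As in \cite[Section 2.4]{MP}, the scheme $\Fol{q}{\Lambda}$ is defined in the corresponding projective space by the equations
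\[
i_v\omega\wedge\omega=0,\qquad i_v\omega\wedge d\omega=0\qquad\text{for all constant $(q-1)$-vectors } v,
\]
and by the open condition that the zeros of $\omega$ have codimension at least two.

\subsection{Deformations}
Let $\F$ be a $\field$-point of this scheme and let $U\subset\PP^n_\field$ be the complement of its singular set. A \emph{deformation} of $\F$ is a lift $\F_A$ to an Artinian local ring $A$ with residue field $\field$.

Where a coefficient of $\omega$ is a unit, $q$ of the contractions $\omega_j=i_{v_j}\omega$ are independent. The first equations then say that $\omega$ is a unit times $\omega_1\wedge\dots\wedge\omega_q$, and the second ones that $d\omega_j\wedge\omega=0$. Thus $\F_A$ gives an involutive subbundle $T_{\F_A}$ of $T_{U_A}$. This subbundle determines $\F_A$, because $H^0(U_A,\mathcal O)=A$.

A \emph{small extension} is a surjection $A\to A'$ of such rings whose kernel $\varepsilon A$ is isomorphic to $\field$.

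\subsection{Split foliations}
We say that homogeneous vector fields $X_1,\dots,X_r$ \emph{generate} a foliation, or a deformation, if they give a basis of its tangent bundle at each point of $U$. If $X_i$ has coefficients of degree $d_i$, then $T_\F=\bigoplus\mathcal O(1-d_i)$ and $\deg\F=\sum d_i$.

\begin{lemma}\label{L:split}
Suppose that $X_1,\dots,X_r$ generate $\F$ and that $\PP^n_\field\setminus U$ has codimension at least three.
\begin{enumerate}
\item Every section of $T_{\PP^n}/T_\F$ over $U$ is induced by a linear vector field.
\item Let $A\to A'$ be a small extension and $\F_A$ a deformation. Any lifts of the $X_i$ generating $\F_{A'}$ lift further to generators of $\F_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis on the codimension gives $H^i(U,\mathcal O(j))=H^i(\PP^n,\mathcal O(j))$ for $i\le1$ and all $j$, over $\field$ and over $A$. Hence $H^1(U,T_\F(j))=0$, and these groups contain the obstructions to both lifting problems on $U$. By Euler's sequence, the lifts are induced by homogeneous polynomial vector fields.
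\end{proof}

\subsection{Elementary morphisms}
Elementary morphisms are smooth and have geometrically irreducible fibers. They are stable under composition, under base change, and under restriction to an open subscheme which meets every fiber.

\section{Configurations of points and hyperplanes}

Let $I,J$ be finite sets and let $\Gamma\subset I\times J$, viewed as a bipartite graph. Consider the scheme of tuples of non-zero vectors $\pp_i\in\A^m$, $i\in I$, and non-zero linear forms $\ell_j$, $j\in J$, such that $\ell_j(\pp_i)=0$ for $(i,j)\in\Gamma$. The group $\GL_m\times\mathbb G_m^{I\sqcup J}$ acts on it. A \emph{configuration scheme over $S$} is an invariant open subscheme $\mathcal C$, together with an invariant elementary morphism $\mathcal C\to S$.

\begin{prop}\label{P:config}
Over every non-empty affine scheme $S$ of finite type there is a configuration scheme with $m\ge3$ such that:
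\begin{enumerate}
\item $\ell_j(\pp_i)$ is a unit for every $(i,j)\notin\Gamma$;
\item some $m+1$ of the $\pp_i$ form a projective frame, and so do some $m+1$ of the $\ell_j$;
\item the graph $\Gamma$ has no non-trivial automorphism.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the equations.} By naming intermediate sums and products and duplicating variables, we can present $S$ in $\{x_0=1\}\subset\A^m$, $m\ge3$, by equations
\begin{equation}\label{E:atoms}
x_a=x_b,\qquad x_a+x_b=x_c,\qquad x_ax_b=x_c .
\end{equation}
Here the indices in each equation are distinct, and they are non-zero in the last two types.

Start with a projective frame $e_0,\dots,e_{m-1},\mathbf 1$ of $\PP^{m-1}$, which defines coordinates $X_k$, and a point $x=(1:x_1:\dots:x_{m-1})$. These data are parametrized by $\PGL_m\times\A^{m-1}$. The parameter scheme does not change if we adjoin a hyperplane through $m-1$ everywhere independent points, or dually. In this way we adjoin the objects below, for the indices occurring in \eqref{E:atoms}, as well as all the coordinate hyperplanes.
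\[
\begin{array}{l|l}
\text{new object}&\text{incident to}\\ \hline
X_a=0& e_k\ (k\ne a)\\
X_a=X_b&\mathbf 1,\ e_k\ (k\ne a,b)\\
e_a+e_c& X_a=X_c,\ X_k=0\ (k\ne a,c)\\
X_a+X_b=X_c& e_a+e_c,\ e_b+e_c,\ e_k\ (k\ne a,b,c)\\
X_a=x_aX_0& x,\ e_k\ (k\ne0,a)\\
x'=e_0+e_b+x_a(e_a+e_c)& X_a=x_aX_0,\ X_b=X_0,\ X_c=X_a,\\
&\qquad X_k=0\ (k\ne0,a,b,c)\\
x_aX_b=X_c& x',\ e_k\ (k\ne b,c)
\end{array}
\]
Each equation \eqref{E:atoms} is now the incidence of $x$ with one of these hyperplanes. Imposing these incidences cuts out $\PGL_m\times S$. Passing from points and hyperplanes to vectors and forms gives a configuration scheme $\mathcal C^0$ over $S$.

\emph{Step 2: property (1).} Let $K=(I\times J)\setminus\Gamma$. Increase the dimension by $|K|$, and adjoin a vector $\pp_\kappa$ and a form $\ell_\kappa$ for each $\kappa\in K$. Declare all the new pairs incident, except for $(\pp_\kappa,\ell_\kappa)$, $(\pp_i,\ell_\kappa)$ and $(\pp_\kappa,\ell_j)$ with $\kappa=(i,j)$.

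Where the $\ell_\kappa(\pp_\kappa)$ are units, the ambient space is the direct sum of $\bigcap\ker\ell_\kappa$, which has rank $m$, and of the lines spanned by the $\pp_\kappa$. The new incidences say exactly that
\[
\pp_i=\pp_i^0+\sum_{\kappa=(i,j)}\lambda_\kappa\pp_\kappa,\qquad
\ell_j=\ell_j^0+\sum_{\kappa=(i,j)}\mu_\kappa\ell_\kappa,
\]
where $\pp_i^0$ and $\ell_j^0$ are the components on the first summand. Then $\ell_j(\pp_i)$ equals $\ell^0_j(\pp^0_i)$ if $(i,j)\in\Gamma$, and equals $\ell^0_j(\pp^0_i)+\lambda_\kappa\mu_\kappa\ell_\kappa(\pp_\kappa)$ if $(i,j)=\kappa$.

Impose two open conditions: that $(\pp^0,\ell^0)$ lies in $\mathcal C^0$, and that (1) holds. The $(\pp_\kappa,\ell_\kappa)$ vary in a scheme elementary over $\Lambda$, and general $\lambda_\kappa,\mu_\kappa$ satisfy (1). So we obtain a configuration scheme over $S$.

Every $i$ and every $j$ occurs in some pair of $K$, because the vectors and the forms of Step 1 span. The displayed formulas therefore show that no two of the vectors, and no two of the forms, are proportional.

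\emph{Step 3: properties (2) and (3).} We may now adjoin a general vector, or a general vector in the kernel of one prescribed form, and dually. This is an elementary morphism which preserves (1) and the non-proportionality. First adjoin a general frame and a general dual frame. Then attach three new paths to each vertex of the resulting graph, all these paths having different lengths. The old vertices are those of valency at least three, and the leaves are the free ends of the new paths. An automorphism must preserve each path, so it is the identity.
\end{proof}

\section{Foliations defined by two commuting vector fields}

Fix $r\ge2$, $d\ge4$, and a configuration scheme $\mathcal C\to S$ as in Proposition \ref{P:config}. Put $K=(I\times J)\setminus\Gamma$, $I_0=I\sqcup\{0\}$ and $J_0=J\sqcup\{0\}$, and assume that $1\in I$. Note that $|I_0|\ge5$, and that $K$ projects onto both $I$ and $J$.

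\subsection{Coordinates and weights}
The homogeneous coordinates of our projective space $\PP^n$ are the following. Their weights lie in the free abelian group with basis $\tau_i,\upsilon_{jl},\eta$, and $\upsilon_j=\sum_l\upsilon_{jl}$.
\[
\begin{array}{c|l|c}
\text{variable}&\text{range}&\text{weight}\\ \hline
t_i& i\in I_0&\tau_i\\
u_{jl}& j\in J_0,\ 1\le l\le d-3&\upsilon_{jl}\\
y_{ij}&(i,j)\in(I_0\times J_0)\setminus\Gamma&\eta-\tau_i+\upsilon_j\\
z_h&1\le h\le r-2&0
\end{array}
\]
Here $y_{00}$ is a vector of $m$ variables, and all the other entries are single variables. We set
\[
u_j=\prod_l u_{jl},\qquad s_1=t_0,\qquad s_2=u_0,\qquad R'=R-\sum_h z_h\partial_{z_h}.
\]

The weights define the action of a torus $T$, with Lie algebra $\mathfrak t$. If $D\in\mathfrak t$ and $X$ is a vector field of weight $\chi$, then $[D,X]=\chi(D)X$. Note that $R'\in\mathfrak t$: it corresponds to $\tau_i=\upsilon_{jl}=1$ and $\eta=5-d$.

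Let $H$ be the group of linear changes of $t,u,y$ which commute with $T$, and let $\mathfrak h$ be its Lie algebra. The group $H$ acts on $y_{00}$ through $\GL_m$ and rescales the other variables $t,u,y$ independently.

\subsection{The vector fields}
For $\pp\in\A^m$, let $\partial_\pp$ be the corresponding constant vector field in the variables $y_{00}$. Given coefficients $(\pp,\ell,b,c)$, put
\begin{equation}\label{E:P}
\begin{aligned}
P_1&=\sum_{i\in I}t_iy_{i0}\,\partial_{\pp_i}+\sum_{(i,j)\in K}c_{ij}\,t_iy_{ij}\,\partial_{y_{0j}},\\
P_2&=\sum_{j\in J}u_j\,\ell_j(y_{00})\,\partial_{y_{0j}}+\sum_{(i,j)\in K}b_{ij}\,u_jy_{i0}\,\partial_{y_{ij}} .
\end{aligned}
\end{equation}
The rational vector fields $N_a=P_a/s_a$, $a=1,2$, have weight zero. With the convention $b_{ij}c_{ij}=0$ for $(i,j)\in\Gamma$, we have
\[
[N_1,N_2]=\sum_{(i,j)\in I\times J}\bigl(\ell_j(\pp_i)-b_{ij}c_{ij}\bigr)\frac{t_iu_j}{t_0u_0}\,y_{i0}\,\partial_{y_{0j}} .
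\]
In the scheme of coefficients with $[N_1,N_2]=0$, let $\mathcal P$ be the open subscheme where $(\pp,\ell)\in\mathcal C$. All the $b_{ij}$ and $c_{ij}$ with $(i,j)\in K$ are units on $\mathcal P$, and $\mathcal P\simeq\mathcal C\times\mathbb G_m^K$. So $\mathcal P$ is elementary over $S$.

For $D\in\mathfrak h$, write $D(t_i)=\alpha_it_i$, $D(u_{jl})=\beta_{jl}u_{jl}$ and $D(y_{ij})=\gamma_{ij}y_{ij}$, where $\gamma_{00}$ is a matrix. Put $\beta_j=\sum_l\beta_{jl}$ and
\begin{align*}
\mathfrak d_1&=\{D\in\mathfrak h:\ \gamma_{00}\text{ is scalar and }\gamma_{ij}-\beta_j=\gamma_{i0}-\beta_0\text{ for all }y_{ij}\},\\
\mathfrak d_2&=\{D\in\mathfrak h:\ \gamma_{00}\text{ is scalar and }\gamma_{ij}+\alpha_i=\gamma_{0j}+\alpha_0\text{ for all }y_{ij}\}.
\end{align*}
These are affine spaces over $\Lambda$, and $\mathfrak d_1\cap\mathfrak d_2=\mathfrak t$.

\begin{lemma}\label{L:centralizer}
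For a point of $\mathcal P$ with values in any ring, the centralizer of $N_2$ in $\mathfrak h$ is $\mathfrak d_1$, and that of $N_1$ is $\mathfrak d_2$.
\end{lemma}
\begin{proof}
The equation $[D,N_1]=0$ reads
\[
\gamma_{00}\pp_i=(\gamma_{i0}+\alpha_i-\alpha_0)\pp_i,\qquad c_{ij}(\gamma_{ij}+\alpha_i-\gamma_{0j}-\alpha_0)=0 .
\]
The $c_{ij}$ are units, and a matrix having a projective frame of eigenvectors is scalar. This gives $\mathfrak d_2$. For $N_2$, use the $b_{ij}$ and the dual frame.
\end{proof}

\subsection{The foliations}
Call $D\in\mathfrak h$ \emph{normalized} if $\alpha_0=0$ and $\alpha_1=1$. Let $\mathcal Z\subset\mathcal P\times\mathfrak d_1\times\mathfrak d_2$ be the locus where $D_1\in\mathfrak d_1$ and $D_2\in\mathfrak d_2$ are normalized and satisfy two open conditions:
\begin{itemize}
\item for each $a$, the $\alpha_i(D_a)$, $i\in I_0$, are pairwise distinct;
\item no three of the points $(\alpha_i(D_1),\alpha_i(D_2))\in\A^2$, $i\in I_0$, are collinear.
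\end{itemize}
To a point $\sigma$ of $\mathcal Z$ we attach
\[
v_a=D_a+N_a,\qquad Q_a=s_av_a=s_aD_a+P_a .
\]
By Lemma \ref{L:centralizer}, $[v_1,v_2]=0$. The polynomial vector fields $Q_1$ and $Q_2$ have degrees $2$ and $d-2$.

\begin{lemma}\label{L:codim}
For $\sigma\in\mathcal Z(\field)$, the vector fields $R',Q_1,Q_2$ are independent outside a set of codimension at least three.
\end{lemma}
\begin{proof}
Their $\partial_{t_i}$-components are $t_i\cdot(1,\ s_1\alpha_i(D_1),\ s_2\alpha_i(D_2))$. We may discard the locus where at most two of the $t_i$ are non-zero, which has codimension $|I_0|-2\ge3$. These components then give independence wherever $s_1s_2\ne0$.

Where exactly one $s_a$ vanishes, $Q_a=P_a$ has no $\partial_t$-component, while the $\partial_t$-components of the other two vector fields are independent. So dependence forces $P_a=0$. As $P_a$ does not involve the variables in $s_a$, it suffices to show that its zeros have codimension at least two. For $P_1$, the map $(t_i,y_{i0})_i\mapsto(t_iy_{i0})_i$ is flat and the $\pp_i$ span, so $\sum t_iy_{i0}\pp_i$ vanishes in codimension $m$. For $P_2$, two of the components $u_j\ell_j(y_{00})$ are coprime.

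Finally, consider a general point of a component of $\{s_1=s_2=0\}$. There $R'$ has a non-zero $\partial_t$-component. The vector $P_1$ has none, but has a non-zero $\partial_{y_{00}}$-component. The vector $P_2$ has neither, and is non-zero. So the three are independent.
\end{proof}

Contract the volume form in $t,u,y$ with $R',Q_1,Q_2$. The resulting form satisfies the equations of Section \ref{SS:Fol} on an open set which is dense in every fiber over $\mathcal Z$, hence everywhere. It defines a foliation $\F_\sigma$ of dimension $r$ and degree $d$, generated by $Q_1$, $Q_2$ and the $\partial_{z_h}$.

Let $\mathcal V$ be the scheme of assignments of linearly independent linear forms on $\A^{n+1}$ to the variables $t,u,y$. The group $H$ acts on $\mathcal V$, and it acts on $\mathcal Z$ through its action on $(v_1,v_2)$. The quotient $\mathcal V/H$ is open in a product of Grassmannians, and $\mathcal V\to\mathcal V/H$ is a Zariski locally trivial torsor. Substitution defines a $\GL_{n+1}$-equivariant morphism
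\[
\Phi:\mathcal Y=(\mathcal V\times\mathcal Z)/H\longrightarrow\Fol{n-r}{\Lambda}.
\]

\section{Stability}

\subsection{Resonances}
Let $M_a$ be the module of vector fields $X/s_a$, where $X$ is homogeneous of degree $\deg s_a+1$ and has no $\partial_z$-component. These are regular vector fields on the affine open set $U_a=\{s_a\ne0\}\subset\PP^n$. The next lemma is the only place where we use that $2$ is invertible.

\begin{lemma}\label{L:weights}
Every non-zero weight of $M_a$ is a non-zero linear form on $\mathfrak t_\field$. The elements of weight zero of $M_a$ are the $D+P_a/s_a$, with $D\in\mathfrak h$ and with $P_a$ as in \eqref{E:P}, for arbitrary coefficients.
\end{lemma}
\begin{proof}
Let $\mu\,\partial_x/s_a\in M_a$ be a monomial whose weight $\chi$ vanishes on $\mathfrak t_\field$. Let $\nu$ be the exponent vector of the Laurent monomial $\mu/(xs_a)$, which has degree zero. We write $\nu(y_{00})$ for its total degree in $y_{00}$. The coordinates of $\chi$ are
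\[
\sum_{i,j}\nu(y_{ij}),\qquad \nu(t_i)-\sum_j\nu(y_{ij}),\qquad \nu(u_{jl})+\sum_i\nu(y_{ij}),
\]
and they all vanish in $\field$.

Group the variables in blocks: the $t_i$; for each $l$, the $u_{jl}$; the $y_{ij}$; and the $z_h$. The total degree of $\nu$ in each block other than the last vanishes in $\field$ and is at least $-2$, so it is non-negative. The degree in the last block is also non-negative. As their sum is zero, all these degrees are zero.

Suppose that $x$ is not a $y$-variable. Then no $y$-variable occurs in $\mu$. The exponents $\nu(t_i)$ and $\nu(u_{jl})$ therefore vanish in $\field$, and they are at least $-2$. As before they are zero, and our monomial is $x\partial_x$.

Suppose that $x$ is $y_{i'j'}$, or one of its entries. Then $\mu$ is the product of a variable $y_{ij}$ with some $t_k$ if $a=1$, and with some $\prod_l u_{k_ll}$ if $a=2$. The coordinates of $\chi$ lie between $-2$ and $2$, so $\chi=0$.

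For $a=1$ this means $j=j'$ and $\tau_k+\tau_{i'}=\tau_0+\tau_i$. Either $k=0$ and $i=i'$, which gives an element of $\mathfrak h$, or $k=i\ne0$ and $i'=0$, which gives a monomial of $N_1$. For $a=2$ it means $i=i'$ and $\upsilon_{k_ll}+\upsilon_{jl}=\upsilon_{0l}+\upsilon_{j'l}$ for all $l$. Either $j=j'$ and all $k_l=0$, or $j=0\ne j'$ and all $k_l=j'$. These give an element of $\mathfrak h$ and a monomial of $N_2$ respectively.
\end{proof}

\subsection{Invariant deformations}

\begin{lemma}\label{L:invariant}
Let $\sigma\in\mathcal Z(\field)$, and let $v_a'=D_a'+N_a'\in M_a\otimes A$ be lifts of the $v_a$ of weight zero, with $D_a'$ normalized. Suppose that $s_1v_1'$, $s_2v_2'$ and the $\partial_{z_h}$ generate a deformation of $\F_\sigma$. Then $(v_1',v_2')$ comes from a point of $\mathcal Z(A)$, and no other lift of $\sigma$ to $\mathcal Z(A)$ gives the same deformation.
\end{lemma}
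\begin{proof}
A vector field $w$ tangent to the deformation and without $\partial_z$-component can be written generically as $f_0R'+f_1v_1'+f_2v_2'$. Then
\[
w(t_i)/t_i=f_0+\alpha_i(D_1')f_1+\alpha_i(D_2')f_2 ,
\]
and any three of these equations form a system invertible over $A$.

For $w=[v_1',v_2']$ we have $w(t_i)=0$, so
\[
0=[v_1',v_2']=[D_1',D_2']+[D_1',N_2']-[D_2',N_1']+[N_1',N_2'].
\]
The four summands depend on $t$ and $u$ through the monomials $1$, $u_j/u_0$, $t_i/t_0$ and $t_iu_j/t_0u_0$ respectively, with $i\in I$ and $j\in J$. Hence each of them vanishes. The last one gives a point of $\mathcal P(A)$, and Lemma \ref{L:centralizer} gives $D_a'\in\mathfrak d_a$.

Now let $w$ be the first vector field of another lift with the same deformation. The $w(t_i)/t_i$ are constants, so the $f_k$ are constants. Comparing the monomials of $N_2'$ gives $f_2=0$. The normalization then gives $f_0=0$ and $f_1=1$. The second vector field is treated in the same way.
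\end{proof}

\subsection{Deformations of non-zero weight}
Call $\sigma\in\mathcal Z(\field)$ \emph{special} if $D_1,D_2\in\mathfrak t_\field$ and there are $\rho_1,\rho_2\in\field$ such that
\[
\chi(D_a+\rho_aR')\ne0\quad\text{for $a=1,2$ and every non-zero weight $\chi$ of $M_1\oplus M_2$.}
\]
Special points exist above every point of $\mathcal P(\field)$. Indeed, take general elements $E_1,E_2$ of the affine hyperplane $\{\tau_1-\tau_0=1\}$ of $\mathfrak t_\field$, and set $D_a=E_a-\tau_0(E_a)R'$. By Lemma \ref{L:weights}, none of the finitely many weights $\chi$ vanishes identically on this hyperplane.

Fix a special point $\sigma$. Write $\F=\F_\sigma$, $\mathcal N=T_{\PP^n}/T_\F$ and $w_a=v_a+\rho_aR'$. The vector fields $w_1,w_2$ commute, have weight zero, and are tangent to $\F$. The bracket with $w_a$ induces an operator $\nabla_a$ on $\mathcal N|_{U_a}$.

\begin{lemma}\label{L:key}
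Let $\chi$ be a non-zero weight of $M_1\oplus M_2$.
\begin{enumerate}
\item The operator $\nabla_a$ is bijective on $\mathcal N(U_a)_\chi$ and on $\mathcal N(U_1\cap U_2)_\chi$.
\item If $\xi$ is a linear vector field of weight $\chi$, without $\partial_z$-component, and $\nabla_1\xi=0$, then $\xi=0$.
\item Let $\delta_a\in(M_a\otimes\field)_\chi$. Suppose that $[w_1,\delta_2]-[w_2,\delta_1]$ and all the $[z_h\partial_{z_h},\delta_1]$ are tangent to $\F$. Then there is a linear vector field $\xi$, in the variables $t,u,y$ alone, such that $\delta_a-[w_a,\xi]$ is tangent to $\F$ for $a=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On vector fields of weight $\chi$, the bracket with $w_a$ is
\[
\chi(D_a+\rho_aR')+\operatorname{ad}N_a .
\]
By \eqref{E:P}, the derivation $N_a$ kills $t,u,z$, and $N_a^2$ kills the $y$-variables. So $N_a$ is locally nilpotent on the coordinate rings of the two affine open sets, and $\operatorname{ad}N_a$ is locally nilpotent on their vector fields. Thus $\nabla_a$ is the sum of a non-zero scalar and a locally nilpotent operator.

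(2) By (1), $\xi$ is tangent to $\F$. Since $Q_1$ and $Q_2$ have degree at least two, $\xi$ is a constant multiple of $R'$. But $R'$ has weight zero.

(3) By (1) there are $\xi_a\in\mathcal N(U_a)_\chi$ with $\nabla_a\xi_a=\delta_a$. On $U_1\cap U_2$,
\[
\nabla_1\nabla_2(\xi_2-\xi_1)=\nabla_1\delta_2-\nabla_2\delta_1=0,
\]
so $\xi_1=\xi_2$ there. We get a section of $\mathcal N$ outside the codimension two set $\{s_1=s_2=0\}$. It extends over the regular locus $U$ of $\F$, where $\mathcal N$ is locally free. By Lemmas \ref{L:split} and \ref{L:codim}, it is induced by a linear vector field $\xi$. We may take $\xi$ of weight $\chi$ and without $\partial_z$-component.

The vector field $z_h\partial_{z_h}$ is tangent to $\F$ and commutes with $w_1$. Hence
\[
\nabla_1[z_h\partial_{z_h},\xi]=[z_h\partial_{z_h},\delta_1]=0\quad\text{in }\mathcal N .
\]
By (2), $[z_h\partial_{z_h},\xi]=0$. As $\xi$ is linear, it does not involve $z_h$.
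\end{proof}

\subsection{The morphism $\Phi$ at special points}

\begin{prop}\label{P:etale}
If $\sigma$ is special, then $\Phi$ is \'etale along the image of $\mathcal V\times\{\sigma\}$.
\end{prop}
\begin{proof}
By equivariance, we may work at the point of $\mathcal V$ given by the standard coordinates.

\emph{Smoothness.} We check the infinitesimal lifting criterion for the morphism from $\mathcal V\times\mathcal Z$. Let $A\to A'$ be a small extension with kernel $\varepsilon A$. Let $\F_A$ be a deformation of $\F$ whose reduction comes from a given $A'$-point of $\mathcal V\times\mathcal Z$. After applying an element of $\GL_{n+1}(A)$, this point consists of the standard coordinates and some $\sigma'\in\mathcal Z(A')$. Lifting the $\rho_a$, we obtain from $\sigma'$ commuting lifts $w_a'$ of the $w_a$.

By Lemma \ref{L:split}, the $\partial_{z_h}$ and the $s_aw_a'$ lift to generators of $\F_A$. After a linear change of coordinates congruent to the identity modulo $\varepsilon$, the lifts of the $\partial_{z_h}$ are the $\partial_{z_h}$ themselves. We may then take the lifts of the $w'_a$ in $M_a\otimes A$. They have the form
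\[
\widetilde w_a=w_a^0+\varepsilon\sum_{\chi\ne0}\delta_a^\chi,
\]
where $w_a^0$ has weight zero and $\delta_a^\chi\in(M_a\otimes\field)_\chi$. By Lemma \ref{L:weights}, $w_a^0$ does not involve $z$.

The brackets $[\widetilde w_1,\widetilde w_2]$ and $[z_h\partial_{z_h},\widetilde w_1]$ lie in the subbundle $T_{\F_A}$ and vanish modulo $\varepsilon$. So they lie in $\varepsilon T_\F$. Since $T_\F$ is $T$-stable, their components of weight $\chi\neq0$ lie there too. This says that $(\delta_1^\chi,\delta_2^\chi)$ satisfies the hypotheses of Lemma \ref{L:key}(3). Let $\xi$ be the sum, over $\chi$, of the linear vector fields which that lemma provides.

The change of coordinates generated by $\varepsilon\xi$ fixes the $\partial_{z_h}$ and turns $\widetilde w_a$ into
\[
\widetilde w_a-\varepsilon[w_a,\xi]\in w_a^0+\varepsilon T_\F .
\]
The tangent bundle of every deformation over $A$ contains $\varepsilon T_\F$. Hence the transformed deformation is generated by the $\partial_{z_h}$ and the $s_aw_a^0$. Normalize $w_a^0$ by subtracting a multiple of $R'$ and multiplying by a unit. Lemma \ref{L:invariant} now gives a point of $\mathcal Z(A)$ lifting $\sigma'$. Together with the changes of coordinates, this is the required lift.

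\emph{Injectivity of the differential.} A tangent vector to $(\mathcal V\times\mathcal Z)_\field$ consists of a linear vector field $\xi$ without $\partial_z$-component and a tangent vector $(\dot v_1,\dot v_2)$ to $\mathcal Z_\field$. If it gives the trivial deformation, then $\nabla_1\xi=\pm\dot v_1$ in $\mathcal N(U_1)$. Now $\xi\in M_1\otimes\field$, and $\dot v_1$ has weight zero. By Lemma \ref{L:key}(2), $\xi$ has weight zero, that is, $\xi\in\mathfrak h$. Modulo the tangent space of the $H$-orbit we may assume that $\xi=0$. Then $\dot v_1=\dot v_2=0$, by the uniqueness in Lemma \ref{L:invariant}.
\end{proof}

\section{Universality}

\subsection{Recovering the configuration}
By equivariance, the \'etale locus of $\Phi$ has the form $\mathcal Y^\circ=(\mathcal V\times\mathcal Z^\circ)/H$, with $\mathcal Z^\circ$ open in $\mathcal Z$. By Proposition \ref{P:etale}, $\mathcal Z^\circ$ meets every fiber of $\mathcal Z\to\mathcal P$.

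Let $\Sigma=(\mathfrak S_{d-3})^{J_0}$ be the group which permutes the factors of each product $u_j$. It is trivial when $d=4$. It acts freely on $\mathcal Y$, and $\Phi$ is $\Sigma$-invariant.

\begin{prop}\label{P:open}
The morphism $\mathcal Y^\circ/\Sigma\to\Fol{n-r}{\Lambda}$ is an open immersion.
\end{prop}
\begin{proof}
It is \'etale, so it suffices to show that it is injective on geometric points.

Let $\sigma\in\mathcal Z^\circ(\field)$, and let $G_\sigma$ be the group of linear changes of $t,u,y$ which preserve $\F_\sigma$. It contains $T$. Since $\Phi$ is unramified on $\mathcal Y^\circ$, an element of the Lie algebra of $G_\sigma$ lies in $\mathfrak h$ and commutes with $N_1$ and $N_2$. By Lemma \ref{L:centralizer}, it lies in $\mathfrak t$. So $T$ is the identity component of $G_\sigma$.

Suppose that two points of $\mathcal Y^\circ(\field)$ give the same foliation. The span of the linear forms $t,u,y$ is the annihilator of the constant vector fields tangent to that foliation. So the two points differ by a linear change $g$ of $t,u,y$ which sends some $\F_\sigma$ to some $\F_{\sigma'}$. Then $g$ normalizes $T$ and permutes the weight spaces. After composing with an element of $H$, we may assume that $g$ fixes $y_{00}$ and permutes the other variables. We must show that $g\in\Sigma$.

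Modulo $R'$, the polynomial vector fields in $t,u,y$ tangent to $\F_{\sigma'}$ form a free module with basis $Q_1',Q_2'$. These have weights $\tau_0$ and $\upsilon_0$, and no monomial has weight $\pm(\tau_0-\upsilon_0)$. So $Q_1',Q_2'$ is the only basis of weight vectors, up to order and scalars. In particular $gQ_1,gQ_2$ agree with $Q_1',Q_2'$ up to order, scalars and multiples of $R'$.

The monomials $\mu\,\partial_x$ of $s_aD_a$ and of multiples of $R'$ satisfy $x\mid\mu$, and those of $P_a$ do not. Moreover $P_1$ involves $\partial_{y_{00}}$ and $P_2$ does not. It follows that, for some $\lambda_a\in\field^*$,
\[
gP_a=\lambda_aP_a',\qquad g(s_aD_a)\equiv\lambda_as_aD_a'\pmod{R'} .
\]

The $y_{0j}$, $j\in J$, are the variables $x$ such that $\partial_x$ occurs in both $P_1$ and $P_2$. The $y_{ij}$, $(i,j)\in K$, are those such that $\partial_x$ occurs only in $P_2$. So $g$ preserves each of these two sets. It also permutes the monomials $t_iy_{ij}\partial_{y_{0j}}$, so it induces an automorphism of the bipartite graph $K$, and hence of $\Gamma$. This automorphism is trivial. Thus $g$ fixes $t_i$, $y_{0j}$ and $y_{ij}$ for all $(i,j)\in K$. By \eqref{E:P}, it also fixes the $y_{i0}$, $i\in I$, and the products $u_j$, $j\in J$.

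Finally, apply the displayed congruence to $t_i$. It shows that $\alpha_i(D_a)\,g(s_a)-\lambda_a\alpha_i(D_a')\,s_a$ is independent of $i\in I$. The $\alpha_i(D_a)$ are distinct, so the monomials $g(s_a)$ and $s_a$ coincide. Therefore $g\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:A}}
We may assume that $S$ is non-empty. The foliations in the image of $\Phi$ have the stated tangent sheaf, and $\mathcal P\to S$ is elementary. In view of Proposition \ref{P:open}, Theorem \ref{THM:A} follows from the next statement.

\begin{prop}
Some open subscheme of $\mathcal Y^\circ/\Sigma$ is elementary over $\mathcal P$.
\end{prop}
\begin{proof}
Let $\mathcal V'\subset\mathcal V/H$ be the standard chart in which each single linear form has first coefficient $1$, and the matrix of the forms $y_{00}$ begins with the identity matrix. Above it, $\mathcal Y^\circ$ is $\mathcal V'\times\mathcal Z^\circ$. This is an open subscheme of some $\A^N_{\mathcal P}$ which meets every fiber.

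The group $\Sigma$ acts on $\A^N$ by permuting, for each $j\in J_0$, the $d-3$ points
\[
\bigl(\beta_{jl}(D_1),\,\beta_{jl}(D_2),\,u_{jl}\bigr)\in\A^{n+2},\qquad 1\le l\le d-3,
\]
and it fixes the remaining coordinates. Restrict to the open set where, for each $j$, these points have distinct first coordinates. Such an unordered tuple is given by a monic polynomial with invertible discriminant, together with the polynomials which interpolate the other coordinates at its roots. So the quotient is again an open subscheme of $\A^N_{\mathcal P}$ which meets every fiber.
\end{proof}

\subsection{Synthesis}
Each assertion of Corollary \ref{COR:B} comes from a suitable choice of $S$.

\begin{proof}[Proof of Corollary \ref{COR:B}]
A singularity type is a class of pointed schemes under the equivalence relation generated by smooth morphisms. So (1) holds because $\mathcal U\to S$ is smooth and surjective.

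For (2), take $S=\Spec\mathbb Z/p^e$. Points of $\mathcal U(\overline{\mathbb F}_p)$ lift to $W_e(\overline{\mathbb F}_p)$ by smoothness. Any lift to a local ring factors through the open subscheme $\mathcal U$, on which $p^e=0$.

In general, the preimage of an irreducible component $X$ of $S_\field$ is dense and open in an irreducible component of $\Fol{n-r}{\field}$, at least after removing its intersections with the other components. This component is birational to $X\times\A^N$, and distinct components $X$ give distinct components of $\Fol{n-r}{\field}$.

For (3), an affine open subset of the given variety is defined over a finite extension of the prime field. It is therefore a component of $S_\field$ for a suitable $S$. For (4), take $S$ with $S_{\mathbb Q}=\Spec L$, for an arbitrary number field $L$. The Galois group permutes the resulting components as it permutes the embeddings of $L$ in $\overline{\mathbb Q}$.
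\end{proof}

\end{document}
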